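\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\zz}{\mathfrak z}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Noncommutative Interpolation and Norm Closed Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance formula of Arias--Popescu and Davidson--Pitts for $w^*$-closed ideals of the noncommutative analytic Toeplitz algebra $F^\infty$ is extended to all right ideals of $F^\infty$ and of the noncommutative disc algebra $\A_n$. The closed right ideals and closed 2-sided ideals of $\A_n$ are classified, in a form which for $n=1$ is the Beurling--Rudin theorem.

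The closed ideals $J$ of $\A_n$ for which the original formula remains valid are characterized. Whenever the Fock space representation of $\A_n/J$ is injective, it preserves spectra and controls the quotient norm through a Leibniz inequality. It need not be isometric, even if the $w^*$-closure of $J$ is generated by two polynomials, and it need not have closed range.
\end{abstract}

\maketitle

In [APo], Arias and Popescu extended Sarason's interpolation theorem [S] to the $w^*$-closed algebra $F^\infty$ generated by the left creation operators $S_1,\dots,S_n$ on the full Fock space $\F^2$. If $J$ is a $w^*$-closed, 2-sided ideal of $F^\infty$ and $\N_J=(J\F^2)^\perp$, then
\begin{equation}
\dist(f,M_k(J))=\|P_{\N_J}f\|\tag{1}
\end{equation}
for every $k\times k$ matrix $f$ over $F^\infty$. Davidson and Pitts [DP] found this formula independently, and proved it for right ideals. It contains the noncommutative theorems of Nevanlinna--Pick and Carath\'eodory. There are now versions for noncommutative domains [Po6] and for Hardy algebras of correspondences (see [BMS, Section 7]). They all compute the distance on a subspace of a Fock space, which cannot distinguish an ideal from its $w^*$-closure $J_w$.

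Less is known about norm closed ideals, even in the norm closed algebra $\A_n$ generated by $1,S_1,\dots,S_n$. It was shown in [APo] that (1) can fail in $\A_n$, and that it holds for the ideal of a finite subset of the open unit ball. It also holds for homogeneous ideals (see [Po5], [SSS]). The closed ideals of the classical disc algebra are described by the Beurling--Rudin theorem [R], and Clou\^atre and Davidson [CD] obtained an analogue for the Drury--Arveson space. In a general operator algebra, the right ideals having a left contractive approximate identity correspond to open projections [BHN], but an ideal such as $\{f:f(0)=0\}$ has no such approximate identity.

In Section 2 we remove the hypothesis that $J$ is $w^*$-closed. Let $\B$ be $\A_n$ or $F^\infty$, and let $J$ be \emph{any} right ideal of $\B$. We will show that
\begin{equation}
\dist(f,M_k(J))=\|q_Jf\|=\max_\pi\|P_{\N_J^\pi}\pi(f)\|,\qquad f\in M_k(\B).\tag{2}
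\end{equation}
Here $\pi$ runs over the irreducible representations of $C^*(\B)$, the space $\N_J^\pi$ is the orthogonal complement of the ranges of all $\pi(g)$, $g\in J$, and $q_J\in C^*(\B)^{**}$ is the largest projection with $q_JJ=0$. The identity representation contributes the right side of (1).

To make (2) a description of all quotients of $\A_n$, one has to know which projections occur. This is our main result, Theorem 3.2. To each $w^*$-closed right ideal $I$ of $F^\infty$ we attach two projections $p_I\le\nu_I$, the first of which is a copy of $P_{\N_I}$. We will prove that $J\mapsto q_J$ maps the closed right ideals of $\A_n$ with $J_w=I$ bijectively onto the closed projections $q$ such that
$$p_I\le q\le\nu_I .$$
For $n=1$ and $I=\theta H^\infty$, the two inequalities say that a closed subset of the circle contains the boundary spectrum of $\theta$ and has measure zero.

In Section 4 we ask when the Fock space alone suffices. An obvious necessary condition for (1) is that $J$ be \emph{saturated}, that is, $J=\A_n\cap J_w$. We show that (1) holds exactly when $J$ is saturated and $p_{J_w}$ is regular at all matrix levels. For a 2-sided ideal, put $B_i=P_{\N_J}S_i|_{\N_J}$ and $d(f)=\dist(f,M_k(J))$. We will prove that saturation alone gives
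$$\sigma(f+M_k(J))=\sigma(f(B)),\qquad d(fg)\le d(f)\,\|g(B)\|+\|f(B)\|\,d(g).$$
One would like to conclude that $d(f)=\|f(B)\|$, as is the case when $\A_n/J$ is commutative. Section 5 shows that this is false. If $I$ is the $w^*$-closed, 2-sided ideal generated by
$$S_1S_2-S_2S_1\quad\text{and}\quad S_4(1-S_1)-\epsilon S_3S_2^2,$$
and $J=\A_n\cap I$, then $d(S_4)=1$ while $\|B_4\|\le\sqrt8\,\epsilon$. For every $n\ge2$ there is also a saturated ideal for which the two quantities are not even comparable.

The proof of (2) is a short application of the Fock space version of Leech's theorem [Le]. The later sections rest on (1) and on the structure projection of Davidson, Katsoulis and Pitts [DKP], which was applied to $\A_n^{**}$ in [DLP] and [CMT]; see also [KY] for $F^\infty$. The duality argument by which we return from $\A_n^{**}$ to $\A_n$ is of the kind used by Bishop [Bi] and in [CD].

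\section{Notation and preliminary results}

Throughout, $1\le n\le\aleph_0$. The Fock space $\F^2$ has an orthonormal basis $\{e_\alpha\}$ indexed by the words in $n$ letters. The left and right creation operators are $S_ie_\alpha=e_{i\alpha}$ and $R_ie_\alpha=e_{\alpha i}$. We put $\T_n=C^*(\A_n)$, which is the closed span of the products $S_\alpha S_\delta^*$. An operator is identified with its ampliations, so $P_\N f$ means $(P_\N\otimes I_k)f$ when $f$ is a $k\times k$ matrix. Maps are applied to matrices entrywise.

The following facts can be found in [Po1]--[Po4]. The algebra $F^\infty$ is the commutant of the $R_i$. Every row contraction $T$ defines a completely contractive homomorphism $f\mapsto f(T)$ on $\A_n$, which extends $w^*$-continuously to $F^\infty$ if $\|T\|<1$. Moreover, there is a representation $\pi$ of $\T_n$ such that $T_i^*$ is the restriction of $\pi(S_i)^*$ to an invariant subspace. Let $\gamma_t$ be conjugation by the unitary $e_\alpha\mapsto e^{it|\alpha|}e_\alpha$. For $u\in F^\infty$ and $0<r<1$, the operator $u_r=u(rS)$ is the Poisson mean of $t\mapsto\gamma_t(u)$. The map $u\mapsto u_r$ is a completely contractive homomorphism of $F^\infty$ into $\A_n$. As $r\to1$, $u_r\to u$ in the $w^*$-topology, and in norm if $u\in\A_n$.

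If $J$ is a right ideal of $\A_n$ or $F^\infty$, then $J_w$ is a right ideal of $F^\infty$ and $\N_{J_w}=\N_J$. We will use the results of [APo] and [DP] in the following form.

\begin{theorem}
Let $I$ be a $w^*$-closed right ideal of $F^\infty$ and let $u\in M_k(F^\infty)$. Then $\dist(u,M_k(I))=\|P_{\N_I}u\|$, and the distance is attained. If $I$ is 2-sided, then $P_{\N_I}F^\infty|_{\N_I}$ is the commutant of the operators $P_{\N_I}R_i|_{\N_I}$.
\end{theorem}

The next lemma is the well known noncommutative form of Leech's theorem.

\begin{lemma}
If $X\in M_{k,l}(F^\infty)$ and $Y\in M_{k,m}(F^\infty)$ satisfy $YY^*\le XX^*$, then $Y=XZ$ for a contraction $Z\in M_{l,m}(F^\infty)$.
\end{lemma}

\begin{proof}
The closure of the range of $X^*$ is invariant under each $R_i^*$, and the contraction $X^*h\mapsto Y^*h$ on it intertwines the $R_i^*$. By the commutant lifting theorem [Po1], this contraction is the restriction of $Z^*$ for a contraction $Z$ which intertwines the $R_i$. Then $Z\in M_{l,m}(F^\infty)$ and $Z^*X^*=Y^*$.
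\end{proof}

Let $\C$ be a unital $C^*$-algebra. For $J\subset\C^{**}$, let $q_J$ be the largest projection in $\C^{**}$ with $q_JJ=0$. We do not distinguish a representation $\pi$ of $\C$ from its normal extension to $\C^{**}$. Thus $\pi(q_J)$ is the projection onto
$$\N_J^\pi=\bigcap_{g\in J}\ker\pi(g)^* .$$
A projection $q$ is \emph{closed} if $q=q_J$ for a subset $J$ of $\C$. In that case the closed right ideal $\mathcal R=\{X\in\C:qX=0\}$ satisfies $\mathcal R^{\perp\perp}=(1-q)\C^{**}$ and $q=q_{\mathcal R}$. Every projection $p$ has a \emph{closure} $\bar p$, the smallest closed projection above $p$, and for $X\in\C$ we have $pX=0$ if and only if $\bar pX=0$. We refer to [Ak] and [Pe, Sections 3.10--3.11].

Put $\W=\T_n^{**}$ and regard $\A_n^{**}$ as a $w^*$-closed subalgebra of $\W$. Let $\rho:\W\to B(\F^2)$ be the normal extension of the identity representation. It is onto, and its kernel is $(1-\zz)\W$ for a central projection $\zz$. By the Wold decomposition [Po1], we have in $\W$
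\begin{equation}
(1-\zz)\sum_{|\delta|=m}S_\delta S_\delta^*=1-\zz,\qquad m\ge1.\label{wold}
\end{equation}
This lets us pass from analytic polynomials to all of $\T_n$.

\begin{lemma}
Let $p,q\in\W$ be projections with $\rho(q)\le\rho(p)$. If $\|qf\|\le\|pf\|$ for every matrix $f$ over $\A_n$, then $\|qX\|\le\|pX\|$ for every matrix $X$ over $\T_n$.
\end{lemma}

\begin{proof}
We may assume that the entries of $X$ are finite linear combinations of products $S_\alpha S_\delta^*$ with $|\delta|\le m$. For a finite set $E$ of words of length $m$, let $Y_E$ be the row $[S_\delta]_{\delta\in E}$. Then $\|Y_E\|\le1$, and $XY_E$ is a matrix over $\A_n$. By \eqref{wold},
$$\|(1-\zz)qX\|=\sup_E\|(1-\zz)qXY_E\|\le\sup_E\|pXY_E\|\le\|pX\|.$$
Also $\|\zz qX\|=\|\rho(qX)\|\le\|\rho(pX)\|\le\|pX\|$.
\end{proof}

The last lemma of this section is the structure theorem of [DKP] for $\A_n^{**}$ (see [DLP]). We include a proof of what we need.

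\begin{lemma}
There is a projection $Q\in\A_n^{**}$ such that
\begin{enumerate}
\item[(i)] $\A_n^{**}\cap\ker\rho=\W Q$;
\item[(ii)] $QX=QXQ$ for every $X\in\A_n^{**}$;
\item[(iii)] there is a $w^*$-continuous, completely isometric homomorphism $\lambda:F^\infty\to\A_n^{**}$ with $\rho\circ\lambda=\mathrm{id}$ and $\lambda(\rho(X))=XQ^\perp$ for every $X\in\A_n^{**}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\A_n$ we have $S_i^*(f-f(0))\in\A_n$, where $f(0)=\langle fe_\emptyset,e_\emptyset\rangle$. By $w^*$-continuity, $S_i^*X\in\A_n^{**}$ whenever $X\in\A_n^{**}$ and $\rho(X)=0$. So the $w^*$-closed space $\A_n^{**}\cap\ker\rho$ is invariant under left multiplication by every $S_i$ and $S_i^*$. It is therefore a left ideal of $\W$, which gives (i). It is also a right ideal of $\A_n^{**}$, which gives (ii).

By (ii), $\A_n^{**}Q^\perp$ is a $w^*$-closed algebra, and by (i), $\rho$ maps it injectively into $F^\infty$. Given $u\in M_k(F^\infty)$, let $X\in M_k(\A_n^{**})$ be a $w^*$-cluster point of $u_r$ as $r\to1$. Then $\rho(XQ^\perp)=u$ and $\|XQ^\perp\|\le\|u\|$. Thus $\rho$ is a $w^*$-continuous complete isometry of $\A_n^{**}Q^\perp$ onto $F^\infty$. Its inverse $\lambda$ is automatically $w^*$-continuous.
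\end{proof}

In a representation $\pi$ of $\T_n$, the range of $\pi(Q^\perp)$ is the absolutely continuous subspace, and $\pi\circ\lambda$ is the $F^\infty$-functional calculus on it.

\section{The distance formula for arbitrary ideals}

\begin{theorem}
Let $\B$ be $\A_n$ or $F^\infty$, let $\C=C^*(\B)$, and let $J$ be a right ideal of $\B$. Then, for every $f\in M_k(\B)$,
$$\dist(f,M_k(J))=\|q_Jf\|=\max_\pi\|P_{\N_J^\pi}\pi(f)\|,$$
where $q_J\in\C^{**}$ and $\pi$ runs over the irreducible representations of $\C$.
\end{theorem}

\begin{proof}
Let $d=\dist(f,M_k(J))$. Clearly $\|P_{\N_J^\pi}\pi(f)\|\le\|q_Jf\|\le d$ for every $\pi$, so we may assume that $d>0$. Let $G$ be a finite row with entries in $J$, and let $c>0$. We claim that
\begin{equation}
ff^*\le c^2(1+GG^*)\quad\Longrightarrow\quad d\le c.\label{leech}
\end{equation}
Indeed, Lemma 1.2 gives $f=c(h+Gb)$, where $h,b$ are matrices over $F^\infty$ of norm at most one. If $\B=F^\infty$, then $Gb\in M_k(J)$ and we are done. If $\B=\A_n$, then $Gb_r\in M_k(J)$ and
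$$f-cGb_r=ch_r+(f-f_r)+c(G_r-G)b_r .$$
The last two terms tend to zero in norm as $r\to1$. This proves \eqref{leech}.

Hence, for $0<c<d$, the set of states $\omega$ of $M_k(\C)$ satisfying
$$\omega(ff^*)\ge c^2\bigl(1+\omega(GG^*)\bigr)$$
is nonempty and compact. Since rows can be concatenated, these sets have the finite intersection property as $G$ and $c$ vary. A state in their intersection satisfies $\omega(ff^*)\ge d^2$. It also satisfies $\omega(gg^*)=0$ for all $g\in J$, because $g$ can be replaced by $tg$ with $t$ large.

The states vanishing on every $gg^*$, $g\in J$, form a compact face of the state space. So the maximum of $\omega(ff^*)$ over this face is attained at a pure state. Its GNS representation is the ampliation of an irreducible representation $\pi$ of $\C$, and its cyclic vector $\xi$ lies in $\N_J^\pi\otimes\mathbb C^k$. Therefore $\|P_{\N_J^\pi}\pi(f)\|\ge\|\pi(f)^*\xi\|\ge d$.
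\end{proof}

If $J$ is 2-sided, then $q_Jfg=0$ for $f\in\B$ and $g\in J$, so $q_Jf=q_Jfq_J$. Also, by the Wold decomposition, an irreducible representation of $\T_n$ is either the identity representation or is given by a Cuntz family. This yields the following.

\begin{corollary}
Let $J$ be a norm closed right ideal of $\B$. Then $J=\{f\in\B:q_Jf=0\}$. If $J$ is 2-sided, then $f+J\mapsto q_Jfq_J$ is a completely isometric representation of $\B/J$. If $\B=\A_n$, then
$$\dist(f,M_k(J))=\max\Bigl\{\|P_{\N_J}f\|,\ \sup_V\|P_{\N_J(V)}f(V)\|\Bigr\},$$
where $V$ runs over the irreducible row isometries with $\sum_iV_iV_i^*=1$, and $\N_J(V)=\bigcap_{g\in J}\ker g(V)^*$.
\end{corollary}

\section{Closed ideals in the noncommutative disc algebra}

From now on all projections $q_J$ are taken in $\W$. Let $I$ be a $w^*$-closed right ideal of $F^\infty$, and define
$$\nu_I=q_{\lambda(I)},\qquad p_I=\zz\nu_I .$$
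Since $\rho\circ\lambda=\mathrm{id}$, we have $\rho(\nu_I)=P_{\N_I}$. Thus $p_I$ is the copy of $P_{\N_I}$ in $\zz\W\cong B(\F^2)$. The inequality $q\le\nu_I$ says that, in every representation, $q$ is orthogonal to the image under $I$ of the absolutely continuous subspace.

We first solve an interpolation problem in the second dual.

\begin{proposition}
Let $q\in\W$ be a projection with $p_I\le q\le\nu_I$. For every $X\in M_k(\A_n^{**})$ there is $Y\in M_k(\A_n^{**})$ such that $qY=qX$ and $\|Y\|=\|qX\|$.
\end{proposition}

\begin{proof}
We may assume that $\|qX\|=1$. Put $u=\rho(X)$. Since $\rho(q)=P_{\N_I}$, we have $\|P_{\N_I}u\|\le1$. By Theorem 1.1 there is a contraction $v\in M_k(F^\infty)$ with $u-v\in M_k(I)$. Since $q\le\nu_I$,
$$q\lambda(v)=q\lambda(u)=qXQ^\perp .$$
Regard $Y_0=qX+q^\perp\lambda(v)$ as a $2\times2$ operator matrix with rows $q,q^\perp$ and columns $Q,Q^\perp$. The row $qY_0=qX$ and the column $Y_0Q^\perp=\lambda(v)$ are contractions. By Parrott's theorem [Pa], there is $Z=q^\perp ZQ$ with $\|Y_0+Z\|\le1$. We can take $Z\in M_k(\W)$, because Parrott's solution is built from the other three entries by functional calculus and polar decomposition.

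Let $Y=Y_0+Z$. Then $qY=qX$. Moreover $Y=YQ+\lambda(v)$, and this belongs to $M_k(\A_n^{**})$ because $\W Q\subset\A_n^{**}$.
\end{proof}

The following is the noncommutative Beurling--Rudin theorem.

\begin{theorem}
The map $J\mapsto(J_w,q_J)$ is a bijection from the closed right ideals of $\A_n$ onto the pairs $(I,q)$ in which $I$ is a $w^*$-closed right ideal of $F^\infty$ and $q\in\W$ is a closed projection with
$$p_I\le q\le\nu_I .$$
The ideal corresponding to $(I,q)$ is $J=\{f\in\A_n:qf=0\}$, and
$$\dist(f,M_k(J))=\|qf\|,\qquad f\in M_k(\A_n).$$
It is 2-sided if and only if $qS_i=qS_iq$ for all $i$.
\end{theorem}

\begin{proof}
Let $J$ be a closed right ideal and put $I=J_w$. The projection $q_J$ is closed, and $\rho(q_J)=P_{\N_I}$, so $p_I\le q_J$. For $g\in J$ we have $q_J\lambda(g)=q_JgQ^\perp=0$. By $w^*$-continuity $q_J\lambda(I)=0$, that is, $q_J\le\nu_I$. Theorem 2.1 gives the distance formula, and hence $J=\{f:q_Jf=0\}$. So the map is injective. We have seen that $q_JS_i=q_JS_iq_J$ when $J$ is 2-sided. Conversely, this identity gives $q_JS_ig=0$, and so $S_ig\in J$, for $g\in J$.

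It remains to prove surjectivity. Fix a pair $(I,q)$ and define
$$\mathcal I=\{X\in\A_n^{**}:qX=0\},\qquad J=\mathcal I\cap\A_n,\qquad\mathcal R=\{X\in\T_n:qX=0\}.$$
Then $J$ is a closed right ideal. We claim that
\begin{equation}
J^{\perp\perp}=\mathcal I .\label{dense}
\end{equation}

Let $E\subset\A_n^*$ be the preannihilator of the $w^*$-closed space $\mathcal I$. If $\varphi\in E$ and $\|\varphi\|\le1$, then Proposition 3.1 gives
$$|\varphi(f)|\le\|qf\|\le\dist(f,\mathcal R),\qquad f\in\A_n .$$
By the Hahn--Banach theorem, $\varphi$ extends to a functional in the unit ball of $\mathcal R^\perp\subset\T_n^*$. Conversely, since $q$ is closed, a functional in $\mathcal R^\perp$ vanishes on $\mathcal R^{\perp\perp}=q^\perp\W\supset\mathcal I$, so its restriction to $\A_n$ lies in $E$. Thus the unit ball of $E$ is the image of the unit ball of $\mathcal R^\perp$ under restriction, and it is $w^*$-compact. By the Krein--\v Smulian theorem, $E$ is $w^*$-closed. Its preannihilator in $\A_n$ is $\A_n\cap E^\perp=J$. Hence $E=J^\perp$, which proves \eqref{dense}.

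If $g\in J$, then $P_{\N_I}g=\rho(qg)=0$, so $g\in I$ by Theorem 1.1. On the other hand, $\lambda(I)\subset\mathcal I=J^{\perp\perp}$, and applying $\rho$ gives $I\subset J_w$. Therefore $J_w=I$.

Finally, we show that $q_J=q$. Clearly $q\le q_J$. Let $f\in M_k(\A_n)$, and use Proposition 3.1 to choose $Y$ with $qY=qf$ and $\|Y\|=\|qf\|$. By \eqref{dense}, $f-Y\in M_k(J^{\perp\perp})$, so $q_Jf=q_JY$ and $\|q_Jf\|\le\|qf\|$. Since $\rho(q_J)=P_{\N_I}=\rho(q)$, Lemma 1.3 shows that $\|q_JX\|\le\|qX\|$ for all $X\in\T_n$. In particular $q_J\mathcal R=0$, so $q_J\le q_{\mathcal R}=q$.
\end{proof}

In particular, we can tell which $w^*$-closed ideals are generated by their elements in $\A_n$.

\begin{corollary}
Let $I$ be a $w^*$-closed right ideal of $F^\infty$. Then $\A_n\cap I$ is $w^*$-dense in $I$ if and only if $\overline{p_I}\le\nu_I$. In this case $q_{\A_n\cap I}=\overline{p_I}$.
\end{corollary}

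\begin{proof}
There is a closed projection between $p_I$ and $\nu_I$ if and only if $\overline{p_I}\le\nu_I$. The ideal corresponding to $(I,\overline{p_I})$ is $\{f\in\A_n:p_If=0\}$, which equals $\A_n\cap I$ by Theorem 1.1.
\end{proof}

\begin{remark}
For $n=1$ we have $\W=B(H^2)\oplus C(\mathbb T)^{**}$, and $Q$ is the support of the singular measures. If $I=\theta H^\infty$ with $\theta$ inner, then $\nu_I=p_I+Q$. The closed projections between $p_I$ and $\nu_I$ are $p_I+\chi_K$, where $K\subset\mathbb T$ is a closed set of measure zero containing the boundary spectrum of $\theta$. This is the description in [R].
\end{remark}

For $n\ge2$, the projection $q$ cannot be replaced by a set of irreducible boundary points. Below, $E_{ij}$ denote the $2\times2$ matrix units.

\begin{example}
Let $T=(E_{11},E_{21},0,\dots)$, and put
$$J'=\{f\in\A_n:f(T)=0\},\qquad J=\{f\in\A_n:f(0)=f(1,0,\dots)=0\}.$$
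Then $J^2\subset J'\subset J$. So a row contraction with no nontrivial invariant subspace annihilates $J$ if and only if it annihilates $J'$. If $f\in\A_n$ and $f(0)=0$, then $f(1-S_1^m)\in J'$, and these elements tend to $f$ in the $w^*$-topology. Hence $J_w=J'_w$. Nevertheless, $S_2\in J\setminus J'$.
\end{example}

\section{Poisson transforms and the Fock space representation}

In this section $J$ is a closed right ideal of $\A_n$ with $\N_J\ne\{0\}$, and $p=p_{J_w}$. By Theorem 1.1, $J$ is saturated if and only if it is the kernel of $f\mapsto P_{\N_J}f$. When $J$ is 2-sided we put $B_i=P_{\N_J}S_i|_{\N_J}$, so that $\|f(B)\|=\|P_{\N_J}f\|$.

A projection $p$ is called regular if $\|\bar pX\|=\|pX\|$ for all $X$ in the $C^*$-algebra (see [Ak]). We say that $p$ is \emph{completely regular} if this holds for all matrices $X$ over it.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
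\item[(a)] $\dist(f,M_k(J))=\|P_{\N_J}f\|$ for all $k$ and all $f\in M_k(\A_n)$.
\item[(b)] $J$ is saturated and $p$ is completely regular.
\end{enumerate}
If $J$ is 2-sided, they are also equivalent to
\begin{enumerate}
\item[(c)] For every row contraction $T$ on a Hilbert space $\mathcal H$ which annihilates $J$, there is a unital completely positive map $C^*(1,B_1,B_2,\dots)\to B(\mathcal H)$ sending $B_\alpha B_\delta^*$ to $T_\alpha T_\delta^*$ for all words $\alpha,\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=q_J$. Both (a) and (b) imply that $J$ is saturated, and then $q=\bar p$ by Corollary 3.3. By Theorem 2.1, (a) says that $\|qf\|=\|pf\|$ for all matrices over $\A_n$. By Lemma 1.3, this is equivalent to the same equality for all matrices over $\T_n$. So (a) and (b) are equivalent.

Assume (b), with $J$ 2-sided. Then $\|qYq\|=\|pYp\|$ for every positive $Y\in M_k(\T_n)$. Applying this to $\|Y\|-Y$ for self-adjoint $Y$, we see that $pYp\ge0$ implies $qYq\ge0$. Hence $P_{\N_J}Y|_{\N_J}\mapsto qYq$ is a well defined, unital, completely positive map. Given $T$, choose a representation $\pi$ of $\T_n$ with $\pi(S_i)^*|_{\mathcal H}=T_i^*$. Since $T$ annihilates $J$, we have $\mathcal H\subset\N_J^\pi$. So $P_{\N_J}Y|_{\N_J}\mapsto P_{\mathcal H}\pi(Y)|_{\mathcal H}$ is unital and completely positive, and it sends $B_\alpha B_\delta^*$ to $T_\alpha T_\delta^*$. Arveson's extension theorem gives (c).

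Finally, (c) applied to $T_i=qS_iq$ gives $\|qf\|\le\|f(B)\|$, which implies (a).
\end{proof}

Here is a sufficient condition which is easy to check. It holds when $\N_I$ is finite dimensional, when $I$ is homogeneous, and when $P_{\N_I}\in\T_n$. Thus it covers both cases mentioned in the introduction.

\begin{proposition}
Let $I$ be a $w^*$-closed right ideal of $F^\infty$ such that $t\mapsto\gamma_t(P_{\N_I})$ is norm continuous. Then $J=\A_n\cap I$ is $w^*$-dense in $I$ and satisfies condition \textup{(a)} of Theorem 4.1.
\end{proposition}

\begin{proof}
Write $P=P_{\N_I}$. For $v\in M_k(I)$ we have $\|P\gamma_t(v)\|\le\|\gamma_{-t}(P)-P\|\,\|v\|$, and hence $\|Pv_r\|\to0$ as $r\to1$. Given $f\in M_k(\A_n)$, choose $u$ with $f-u\in M_k(I)$ and $\|u\|=\|Pf\|$. Then $h=u_r$ satisfies $\|h\|\le\|Pf\|$, and
$$\|P(f-h)\|\le\|f-f_r\|+\|P(f-u)_r\|$$
is as small as we please. Repeating this step with $f-h$ in place of $f$, we obtain $h_j\in M_k(\A_n)$ with $\sum\|h_j\|\le\|Pf\|+\epsilon$ and $P(f-\sum h_j)=0$. So $\dist(f,M_k(J))=\|Pf\|$. In particular $\dist(v_r,J)\to0$ for $v\in I$, which gives $J_w=I$.
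\end{proof}

We now prove that, for 2-sided ideals, much of (1) survives without any regularity. The inequality below says that $\A_n/J$ is a differential subalgebra, in the sense of [KS], of its closure in $B(\N_J)$.

\begin{theorem}
Let $J$ be a saturated, closed, 2-sided ideal of $\A_n$, and write $d(f)=\dist(f,M_k(J))$. Then, for all $f,g\in M_k(\A_n)$,
\begin{equation}
d(fg)\le d(f)\,\|g(B)\|+\|f(B)\|\,d(g).\label{leib}
\end{equation}
Moreover, the spectrum of $f+M_k(J)$ in $M_k(\A_n/J)$ equals the spectrum of the operator $f(B)$.
\end{theorem}

\begin{proof}
Let $\C$ be the unital $C^*$-algebra generated by the $B_i$. Let $\beta:\A_n^{**}\to\C^{**}$ be the $w^*$-continuous extension of $f\mapsto f(B)$. It is a completely contractive homomorphism which vanishes on the ideal $J^{\perp\perp}$. Since $\lambda(g)=gQ^\perp\in J^{\perp\perp}$ for $g\in J$, we have $\lambda(J_w)\subset J^{\perp\perp}$. So Theorem 1.1 gives
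\begin{equation}
\dist(fQ^\perp,M_k(J^{\perp\perp}))\le\|f(B)\|.\label{ac}
\end{equation}

The von Neumann algebra $\mathcal D=Q\W Q$ is contained in $\A_n^{**}$. The restriction of $\beta$ to $\mathcal D$ is a contractive homomorphism, hence a $*$-homomorphism [BL, Proposition 1.2.4]. Its kernel is $\mathcal Ds$ for a central projection $s$ of $\mathcal D$. Since $Qg\in M_k(\mathcal D)$, we get
\begin{equation}
\|(Q-s)g\|=\|\beta(Qg)\|\le\|g(B)\|.\label{sing}
\end{equation}

The main point is that $s\in J^{\perp\perp}$. To prove it, let
$$E=\{\varphi\in J^\perp:\varphi(\W s)=0\}.$$
We claim that a functional $\varphi$ in the unit ball of $J^\perp$ belongs to $E$ if and only if
\begin{equation}
|\varphi(fg)|\le\|f\|\,\|g(B)\|+\|f(B)\|\,\|g\|\qquad\text{for all }f,g\in\A_n.\label{test}
\end{equation}
Suppose that $\varphi\in E$, and write $fg=fsg+f(Q-s)g+fQ^\perp g$. The first term equals $f(QgQ)s$, so $\varphi$ vanishes on it. The other two are estimated by \eqref{sing} and \eqref{ac}. This gives \eqref{test}.

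Conversely, assume \eqref{test}, and let $X\in\W s$ with $\|X\|\le1$. Then $X=Xs$ and $\beta(X)=\beta(s)=0$. Apply Goldstine's theorem to the equivalent norm $\max\{\|f\|,\epsilon^{-1}\|f(B)\|\}$ on $\A_n$, whose bidual norm is $\max\{\|X\|,\epsilon^{-1}\|\beta(X)\|\}$. We obtain nets of contractions $f_\mu\to X$ and $g_\kappa\to s$ in $\A_n$ with $\|f_\mu(B)\|\le\epsilon$ and $\|g_\kappa(B)\|\le\epsilon$. Taking iterated limits in \eqref{test} gives $|\varphi(X)|\le2\epsilon$. This proves the claim.

Condition \eqref{test} is $w^*$-closed, so $E$ is $w^*$-closed by the Krein--\v Smulian theorem. The functionals $f\mapsto\langle f\xi,\eta\rangle$, with $\xi,\eta\in\N_J$, belong to $E$ because $\rho(\W s)=0$. Since $J$ is saturated, their common kernel in $\A_n$ is $J$. Therefore $E=J^\perp$, and $s\in J^{\perp\perp}$.

Let $q=q_J$. Then $qs=0$, and $qX=qXq$ for all $X\in\A_n^{**}$. Hence
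$$qfg=(qf)\bigl(q(Q-s)g\bigr)+(qfQ^\perp)(qg).$$
Now \eqref{leib} follows from Theorem 2.1, \eqref{sing} and \eqref{ac}.

For the last assertion, it is enough to show that $f+M_k(J)$ is invertible when $f(B)$ is. By Theorem 1.1, $f(B)^{-1}$ is the compression of some $u\in M_k(F^\infty)$, and $uf-1$ and $fu-1$ lie in $M_k(J_w)$. The element $f$ is triangular with respect to $Q$, with diagonal entries $Qf$ and $fQ^\perp=\lambda(f)$. The second entry has the inverse $\lambda(u)$ modulo $M_k(J^{\perp\perp})$.

Thus $\beta(f)$ is an invertible triangular element of $M_k(\C^{**})$ with one invertible diagonal entry. It follows that the other entry $\beta(Qf)$ is invertible in the corner cut down by $\beta(Q)$, and hence in the $C^*$-subalgebra $M_k(\beta(\mathcal D))$. So $Qf$ is invertible in $M_k(\mathcal D)$ modulo $M_k(\mathcal Ds)\subset M_k(J^{\perp\perp})$. Both diagonal entries being invertible, $f$ is invertible in $M_k(\A_n^{**})/M_k(J^{\perp\perp})=M_k(\A_n/J)^{**}$.

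Finally, if an element $a$ of a unital Banach algebra $\mathcal E$ is invertible in $\mathcal E^{**}$, then $1$ lies in the weak closure, hence in the norm closure, of both $a\mathcal E$ and $\mathcal Ea$. So $a$ is invertible in $\mathcal E$.
\end{proof}

\begin{remark}
If, in addition, $\A_n/J$ is commutative, then the projection $qQq$ commutes with $qf$. In that case $d(f)=\max\{\|qQf\|,\|qfQ^\perp\|\}=\|f(B)\|$ by \eqref{sing} and \eqref{ac}. The examples of the next section must therefore involve matrix points.
\end{remark}

\section{Saturated ideals for which the Fock space does not suffice}

Both examples use the mechanism behind Akemann's nonregular projections [Ak]: subspaces which converge to a boundary point from different directions have limits whose span is larger than their union. The first shows that homogeneous relations cannot be replaced by arbitrary polynomial relations.

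\begin{theorem}
Let $n\ge4$ and $\epsilon>0$. Let $I$ be the $w^*$-closed, 2-sided ideal of $F^\infty$ generated by
$$S_1S_2-S_2S_1\quad\text{and}\quad S_4(1-S_1)-\epsilon S_3S_2^2 .$$
Then $J=\A_n\cap I$ is saturated, $J_w=I$, and
$$\dist(S_4,J)=1,\qquad\|P_{\N_J}S_4\|\le\sqrt8\,\epsilon .$$
\end{theorem}

\begin{proof}
Since $J$ contains both generators, $J_w=I$, and so $J$ is saturated. Let $\phi(z)=z_2^2/(1-z_1)$ on the open unit ball $\mathbb B_2$.

We first compute the distance. For $|z|\le1$ and $|s|^2+|t|^2\le1$, consider the row contraction
$$T(z;s,t)=(z_1E_{11},\,z_2E_{11},\,sE_{21},\,tE_{21},\,0,\dots).$$
For each $g\in\A_n$ there are continuous functions $g_0,g_3,g_4$ on $\overline{\mathbb B}_2$ such that
$$g(T(z;s,t))=g_0(z)E_{11}+g_0(0)E_{22}+\bigl(sg_3(z)+tg_4(z)\bigr)E_{21}.$$
This is clear for polynomials and follows in general by uniform approximation. If $|z|<1$, $s\ne0$ is small and $t=\epsilon s\phi(z)$, then $T(z;s,t)$ is a strict contraction which annihilates both generators, and hence $I$. So every $g\in J$ satisfies $g_0=0$ and $g_3+\epsilon\phi g_4=0$ on $\mathbb B_2$.

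As $r\to1$, the points $(r,0)$ and $(r,\sqrt{1-r})$ of $\mathbb B_2$ tend to $\zeta=(1,0)$, and $\phi$ takes the values $0$ and $1$ at them. It follows that $g_3(\zeta)=g_4(\zeta)=0$. Thus $T(\zeta;0,1)$ annihilates $J$. Its fourth entry has norm one, so $\dist(S_4,J)=1$.

Next we show that $\phi$ is a multiplier of norm at most $\sqrt8$ on the Drury--Arveson space $H_2^2$. There the monomials are orthogonal and $\|z_1^jz_2^l\|^2=j!/(l+1)_j$, where $(a)_j=a(a+1)\cdots(a+j-1)$. Multiplication by $\phi$ sends $z_2^l\sum a_jz_1^j$ to $z_2^{l+2}\sum A_jz_1^j$, where $A_j=a_0+\dots+a_j$. So we may fix $l$. Put
$$b=\frac{l+1}2,\qquad w_i=\frac{(b)_i}{i!},\qquad c_j=\frac{(b+1)_j}{(l+3)_j}.$$
Then $\sum_{i\le j}w_i=(b+1)_j/j!$ and $bc_j=(l+2+j)c_j-(l+3+j)c_{j+1}$. The Cauchy--Schwarz inequality and telescoping give
$$\sum_j\frac{j!\,|A_j|^2}{(l+3)_j}\le\sum_i\frac{|a_i|^2}{w_i}\sum_{j\ge i}c_j\le\sum_i|a_i|^2\,\frac{(l+2+i)c_i}{b\,w_i}.$$
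The required bound follows, since
$$\frac{(l+2+i)c_i}{b\,w_i}=\frac{i!}{(l+1)_i}\cdot\frac{b+i}{l+1+i}\cdot\frac{(l+1)(l+2)}{b^2}\le\frac{8\,i!}{(l+1)_i}.$$

Now apply Theorem 1.1 in two variables to the $w^*$-closed ideal generated by $S_1S_2-S_2S_1$. The corresponding subspace is the symmetric Fock space $H_2^2$, on which both $S_i$ and $R_i$ compress to multiplication by $z_i$. We obtain $\Phi$ with $\|\Phi\|\le\sqrt8$ which compresses to multiplication by $\phi$, so that $\Phi(1-S_1)-S_2^2$ lies in that ideal. The algebra in two variables embeds isometrically and $w^*$-continuously in $F^\infty$. Therefore
$$(S_4-\epsilon S_3\Phi)(1-S_1)\in I .$$
Multiply on the right by $1+S_1+\dots+S_1^{m-1}$ and let $m\to\infty$. Since $S_1^m\to0$ in the $w^*$-topology, we get $S_4-\epsilon S_3\Phi\in I$. Hence $\|P_{\N_J}S_4\|\le\sqrt8\,\epsilon$.
\end{proof}

The second example shows that (1) does not hold even up to a constant depending on $J$.

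\begin{theorem}
For every $n\ge2$ there is a sequence of strict row contractions $Z_j$ of $2\times2$ matrices with the following property. The ideal
$$J=\{f\in\A_n:f(Z_j)=0\text{ for all }j\}$$
is saturated, and the injective homomorphism $f+J\mapsto f(B)$ does not have closed range.
\end{theorem}

\begin{proof}
The points $t_j=1-2^{-j}$, $j\ge1$, form an interpolating sequence for $H^\infty$. By the theorems of Carleson and P.~Beurling [G, Chapter VII], there are a constant $M$ and functions $F_j\in H^\infty$ such that
$$F_j(t_l)=\delta_{jl},\qquad\sum_j|F_j|\le M,\qquad\sum_j(1-t_j^2)|h(t_j)|^2\le M\|h\|_2^2\quad(h\in H^2).$$
Let $\tau:\mathbb N\to\mathbb N$ take each value infinitely often, and define
$$Z_j=\bigl(t_jE_{11}+t_{\tau(j)}E_{22},\ \delta_jE_{21},\ 0,\dots\bigr),$$
with $\delta_j>0$ so small that $\|Z_j\|<1$. Evaluation at $Z_j$ is $w^*$-continuous, so $J$ is saturated.

For $g\in F^\infty$, let $g_0(z)$ be the power series whose $l$-th coefficient is the coefficient of $S_1^l$ in $g$. Let $g_1(w,z)$ be the series whose coefficient of $w^iz^l$ is the coefficient of $S_1^iS_2S_1^l$ in $g$. Then
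$$g(Z_j)=g_0(t_j)E_{11}+g_0(t_{\tau(j)})E_{22}+\delta_j\,g_1(t_{\tau(j)},t_j)E_{21}.$$
The corner of $g$ from the closed span of the $e_{1^l}$ to the closed span of the $e_{1^i21^l}$ is multiplication by the $H^2$-valued function $z\mapsto g_1(\cdot,z)$. Hence $\|g_1(\cdot,z)\|_2\le\|g\|$. If $g\in\A_n$, it follows that this function extends continuously to the closed disc.

The isometries $S_1^iS_2$, $i\ge0$, have orthogonal ranges. So for $h\in H^2$ the series $h(S_1)S_2$ defines an element of $\A_n$ of norm $\|h\|_2$. Put
$$h_c(w)=F_c(w)\frac{(1-t_c^2)^{1/2}}{1-t_cw},\qquad\psi_c=\sum_{\tau(j)=c}F_j,$$
$$f=\sum_{c=1}^mh_c(S_1)S_2,\qquad u=\sum_{c=1}^mh_c(S_1)S_2\,\psi_c(S_1).$$
Notice that $\|h_c\|_2\le M$ and $h_c(t_l)=\delta_{cl}(1-t_c^2)^{-1/2}$. By the orthogonality of ranges and von Neumann's inequality for columns,
$$\|u\|\le\sup_{|z|<1}\Bigl\|\sum_{c=1}^m\psi_c(z)h_c\Bigr\|_2\le M^2 .$$

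We check that $f-u\in J_w$. Let $\theta$ be the Blaschke product with zero set $\Lambda_c=\{t_j:\tau(j)=c\}$, and write $1-\psi_c=\theta\eta$ with $\eta\in H^\infty$. The functions $\chi(z)=\theta(z)\eta(rz)(1-z^N)$ belong to the disc algebra and vanish on $\Lambda_c$, so $h_c(S_1)S_2\chi(S_1)\in J$. They converge boundedly and pointwise to $1-\psi_c$ as $r\to1$ and $N\to\infty$. Thus $f-u\in J_w$, and $\|f(B)\|\le M^2$ for every $m$.

On the other hand, let $g\in f+J$ and $c\le m$. Then $g_1(t_c,t_j)=(1-t_c^2)^{-1/2}$ whenever $\tau(j)=c$. Letting $j\to\infty$, we see that $h=g_1(\cdot,1)$ satisfies $h(t_c)=(1-t_c^2)^{-1/2}$. Therefore
$$m\le\sum_c(1-t_c^2)|h(t_c)|^2\le M\|g\|^2 .$$
So $\dist(f,J)\ge\sqrt{m/M}$. The injective map $f+J\mapsto f(B)$ is not bounded below, and hence its range is not closed.
\end{proof}

\end{document}
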